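\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dmf}{\,e^{-f}d\mu}
\newcommand{\Harm}{\mathcal H^1_f(\Sigma)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Index and first Betti number: a constant linear in the dimension]
{Index and first Betti number of self-shrinkers and $f$-minimal hypersurfaces: a constant linear in the dimension}
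\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impera, Rimoldi and Savo bounded the Morse index of a compact self-shrinker $\Sigma^m$ from below in terms of its first Betti number, with coefficient $2/(m(m+1))$. We prove that the index is at least $b_1(\Sigma)/(9(m+4))$, which raises the order of the coefficient from $m^{-2}$ to $m^{-1}$. The estimate holds for $f$-minimal hypersurfaces of $\R^{m+1}$, $m\geq3$, whenever $f$ is radial and $2$-convex. It therefore also improves the order of Savo's estimate for minimal hypersurfaces of the round sphere. For complete hypersurfaces the same bound holds with the dimension of the space of weighted $L^2$ $f$-harmonic one-forms in place of $b_1(\Sigma)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main definitions}
Throughout the paper $x:\Sigma^m\to\R^{m+1}$ is a connected immersed hypersurface without boundary, carrying a global unit normal $N$. We write $D$ for Euclidean differentiation, $\nabla$ and $d\mu$ for the induced connection and measure, and $v^T$ for the tangential part of a vector $v$. The shape operator is $AX=-D_XN$, and $H=\tr A$.

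Given $f\in C^\infty(\R^{m+1})$, the hypersurface is \emph{$f$-minimal} if
\[
H+\ip{Df}{N}=0,
\]
which is the Euler--Lagrange equation of $\int_\Sigma e^{-f}d\mu$. Put $\dv_fX=\dv X-\ip{\nabla f}{X}$ and $\Delta_f=-\dv_f\nabla$, and regard the Euclidean Hessian $D^2f$ as a symmetric endomorphism. The second variation is then
\[
Q_f(u,v)=\int_\Sigma uL_fv\dmf,\qquad L_f=\Delta_f-|A|^2-\ip{D^2f(N)}{N}.
\]
The \emph{$f$-index} $\Ind_f(\Sigma)$ is the supremum of the dimensions of the subspaces of $C_0^\infty(\Sigma)$ on which $Q_f$ is negative definite.

We identify one-forms with tangent vector fields. A field $\xi$ is \emph{$f$-harmonic} if $\nabla\xi$ is symmetric and $\dv_f\xi=0$. Those with $\int_\Sigma|\xi|^2\dmf<\infty$ form the space $\Harm$. For compact $\Sigma$, the weighted Hodge theorem gives $\dim\Harm=b_1(\Sigma)$; see \cite{Bue}.

\subsection{Self-shrinkers and radial weights}
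Self-shrinkers, the singularity models of the mean curvature flow, are the $f$-minimal hypersurfaces for $f=|x|^2/2$. We refer to T.~Colding and W.~Minicozzi \cite{CM} for their stability theory.

Our results apply to a wider class of weights. We call $f$ \emph{radial} if $f(x)=h(|x|^2/2)$ with $h\in C^\infty([0,\infty))$. Then
\[
Df=h'x,\qquad D^2f=h'\,\mathrm{Id}+h''\,x\otimes x .
\]
We call $f$ \emph{$2$-convex} if the trace of $D^2f$ on every $2$-plane is non-negative; every convex function has this property. A radial weight is $2$-convex exactly when $th'(t)$ is non-decreasing, that is, when
\begin{equation}\label{kappa}
\kappa:=2h'+|x|^2h''\geq0 .
\end{equation}
Indeed, the sums of two eigenvalues of $D^2f$ are $2h'$ and $\kappa$, and $h'\geq0$ follows from the monotonicity of $th'(t)$.

\subsection{Main results}
Harmonic one-forms were used to estimate the index of minimal surfaces by A.~Ros \cite{Ros}. A.~Savo \cite{Sav} extended the method to minimal hypersurfaces of $\mathbf S^{m+1}$, taking as test-functions the components of $\xi\wedge N$, and obtained an affine lower bound in which $b_1(\Sigma)$ has coefficient $2/((m+1)(m+2))$. The weighted theory is due to D.~Impera, M.~Rimoldi and A.~Savo \cite{IRS}; see also \cite{McG,Aie} for surfaces. They proved that if $D^2f\geq\mu_0>0$, then every compact $f$-minimal hypersurface satisfies
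\begin{equation}\label{IRS}
\Ind_f(\Sigma)\geq\frac{2}{m(m+1)}\big(N_{\Delta_f}(2\mu_0)+b_1(\Sigma)\big),
\end{equation}
where $N_{\Delta_f}(a)$ counts the eigenvalues of $\Delta_f$ in $(0,a)$. For compact self-shrinkers they found $\Ind_f(\Sigma)\geq\frac{2}{m(m+1)}b_1(\Sigma)+m+1$.

The quadratic denominator is the number of components of $\xi\wedge N$, and it recurs in \cite{ACS,IR,LiC}. For embedded minimal hypersurfaces of finite total curvature in unweighted Euclidean space it was recently lowered in two dimensions: from $6$ to $3$ in $\R^4$ by O.~Chodosh and M.~Gianocca \cite{CG}, and from $28$ to $7$ in $\R^8$ by J.~Li \cite{LiJ}. The estimate of \cite{LiJ} for general dimension still has a quadratic denominator. To our knowledge, the coefficients of \cite{IRS} and \cite{Sav} are the best known for self-shrinkers and for minimal hypersurfaces of spheres when $m\geq3$.

We show that for radial weights a linear denominator suffices.

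\begin{theoremA}\label{A}
Let $m\geq3$, let $f$ be a radial $2$-convex weight on $\R^{m+1}$, and let $\Sigma^m$ be a compact $f$-minimal hypersurface. Then
\[
\Ind_f(\Sigma)\geq\frac{b_1(\Sigma)}{9(m+4)} .
\]
\end{theoremA}

Two choices of the weight give the following consequences.

\begin{corollaryA}\label{B}
Every compact self-shrinker $\Sigma^m\to\R^{m+1}$, $m\geq3$, satisfies
\[
b_1(\Sigma)\leq9(m+4)\Ind_f(\Sigma).
\]
\end{corollaryA}

\begin{corollaryA}\label{C}
Every compact two-sided minimal hypersurface $\Sigma^m\to\mathbf S^{m+1}$, $m\geq3$, satisfies
\[
b_1(\Sigma)\leq9(m+4)\Ind(\Sigma).
\]
\end{corollaryA}

The improvements in \cite{CG,LiJ} rest on an observation of Chodosh and Gianocca: the $\Lambda^4$-component of the second variation of $\xi\wedge N$ is the integral of an exact form. This observation, in the version given in Lemma \ref{exact}, is also our starting point. In the presence of a weight, however, the integral no longer has to vanish. We get around this in three steps.

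First, we use new test-functions, the components of $x\wedge\xi\wedge N$ and of $\iota_x(\xi\wedge N)$. Their second variations add up to at most $-(m-2)\int_\Sigma|\xi|^2\dmf$. Second, we show that for a radial weight the second variation of the first family obeys a weak Pl\"ucker relation. Third, we count negative directions. There are now about $m^3/6$ test-functions for each $\xi$, so imposing orthogonality conditions on each of them would be wasteful. We choose instead a special inner product on the space of $f$-harmonic fields, for which the Pl\"ucker relation bounds the size of every negative eigenvalue by $O(m)$.

The estimate extends to complete hypersurfaces, with no assumption on properness, volume growth or curvature.

\begin{theoremA}\label{D}
Let $m\geq3$, let $f$ be a radial $2$-convex weight on $\R^{m+1}$, and let $\Sigma^m$ be a complete $f$-minimal hypersurface, for instance a complete self-shrinker. Then
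\[
\Ind_f(\Sigma)\geq\frac{\dim\Harm}{9(m+4)} .
\]
\end{theoremA}

The corresponding estimate in \cite{IRS} has coefficient $2/(m(m+1))$.

\begin{remark}
The gain is in the order of growth. Our coefficient is larger than that of \cite{IRS} for $m\geq21$, and larger than that of \cite{Sav} for $m\geq19$; in lower dimensions theirs are better. Compared with \eqref{IRS}, we need less convexity but we assume that $f$ is radial, and we do not treat the term $N_{\Delta_f}(2\mu_0)$. We leave open whether a linear denominator is possible for all convex weights, and whether the denominator can be taken independent of $m$ (see Remark \ref{order}).
\end{remark}

\section{A counting theorem and the compact case}

Theorem \ref{A} follows from a statement of linear algebra and from a computation of the second variation. We state both here and prove them in the next two sections.

\subsection{Quadratic forms on tensor products}
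Put $n=m+1$ and $\Lambda^k=\Lambda^k\R^n$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\R^n$. The products $\varepsilon_I$, for increasing multi-indices $I$ of length $|I|=k$, form an orthonormal basis of $\Lambda^k$. We denote by $\iota_v$, $\iota_c$ and $\iota_I$ the adjoints of left exterior multiplication by $v\in\R^n$, by $\varepsilon_c$ and by $\varepsilon_I$.

Let $W$ be a finite-dimensional real vector space and let $S$ be a symmetric bilinear form on $W\otimes\Lambda^k$. We write $\ind S$ for its index. For $\xi,\eta\in W$ set
\[
S_{\xi\eta}=\sum_{I,J}S(\xi\otimes\varepsilon_I,\eta\otimes\varepsilon_J)\,\varepsilon_I\otimes\varepsilon_J,
\qquad
(\Tr S)(\xi,\eta)=\sum_IS(\xi\otimes\varepsilon_I,\eta\otimes\varepsilon_I).
\]
Thus the \emph{partial trace} $\Tr S$ is a symmetric bilinear form on $W$. Define linear maps
\[
P_c:\Lambda^3\otimes\Lambda^3\to\Lambda^5,\qquad P_c(\alpha\otimes\beta)=(\iota_c\alpha)\wedge\beta .
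\]
We say that a form $S$ on $W\otimes\Lambda^3$ satisfies the \emph{weak Pl\"ucker relation} if for all $\xi,\eta\in W$ there is $\sigma_{\xi\eta}\in\Lambda^4$ such that
\begin{equation}\label{P}
P_cS_{\xi\eta}=\varepsilon_c\wedge\sigma_{\xi\eta}\qquad\text{for }c=1,\dots,n .
\end{equation}

\begin{theorem}\label{count}
Let $n\geq4$, and let $S$ and $T$ be symmetric bilinear forms on $W\otimes\Lambda^3$ and $W\otimes\Lambda^1$, respectively. Assume that $S$ satisfies \eqref{P} and that $\Tr S+\Tr T$ is negative definite. Then
\[
\dim W\leq(8n+27)\ind S+n\ind T .
\]
\end{theorem}

\begin{remark}\label{order}
The order $n$ is optimal in Theorem \ref{count}. Take $W=\R^{n-2}$, $T=0$ and $S=-\ip{v}{\cdot}^2$, where $v=\sum_{a\leq n-2}\varepsilon_a\otimes(\varepsilon_a\wedge\varepsilon_{n-1}\wedge\varepsilon_n)$. Then \eqref{P} holds with $\sigma=0$, the partial trace is negative definite, and $\ind S=1$. A denominator independent of $m$ would thus require further geometric information.
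\end{remark}

\subsection{The test-functions and the proof of Theorem \ref{A} and its corollaries}
To an $f$-harmonic field $\xi$ we associate the maps
\[
F_\xi=\xi\wedge N,\qquad G_\xi=x\wedge F_\xi,\qquad Y_\xi=\iota_xF_\xi=\ip x\xi N-\ip xN\xi ,
\]
from $\Sigma$ to $\Lambda^2$, $\Lambda^3$ and $\Lambda^1$. Let $W$ be a finite-dimensional space of $f$-harmonic fields and let $\chi\in C_0^\infty(\Sigma)$. Define forms on $W\otimes\Lambda^3$ and $W\otimes\Lambda^1$ by
\begin{align*}
S^\chi(\xi\otimes\alpha,\eta\otimes\beta)&=Q_f\big(\chi\ip{G_\xi}{\alpha},\chi\ip{G_\eta}{\beta}\big),\\
T^\chi(\xi\otimes a,\eta\otimes b)&=Q_f\big(\chi\ip{Y_\xi}{a},\chi\ip{Y_\eta}{b}\big).
\end{align*}
Both are pull-backs of $Q_f$ under linear maps into $C_0^\infty(\Sigma)$. Hence
\begin{equation}\label{pullback}
\ind S^\chi\leq\Ind_f(\Sigma),\qquad\ind T^\chi\leq\Ind_f(\Sigma).
\end{equation}

\begin{lemma}\label{main}
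Let $f$ be radial, let $\Sigma$ be $f$-minimal, and let $\xi,\eta\in W$. Set
\[
X_\xi=2\ip x\xi\xi-|\xi|^2x^T,\qquad\tau_{\xi\eta}=(A\xi\wedge\eta+A\eta\wedge\xi)\wedge N .
\]
Then, with $\kappa$ defined as in \eqref{kappa},
\begin{equation}\label{trace}
\begin{aligned}
(\Tr S^\chi+\Tr T^\chi)(\xi,\xi)={}&-\int_\Sigma\chi^2\big((m-2)|\xi|^2+\kappa|Y_\xi|^2\big)\dmf\\
&+\int_\Sigma\big(\ip{\nabla\chi^2}{X_\xi}+|\nabla\chi|^2|x|^2|\xi|^2\big)\dmf ,
\end{aligned}
\end{equation}
and, for $c=1,\dots,n$,
\begin{equation}\label{plucker}
P_cS^\chi_{\xi\eta}=\varepsilon_c\wedge\int_\Sigma\chi^2\,x\wedge\tau_{\xi\eta}\dmf-\int_\Sigma x_c\,x\wedge\nabla\chi^2\wedge\tau_{\xi\eta}\dmf .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{A}]
Take $W=\Harm$ and $\chi=1$. By \eqref{trace} and \eqref{kappa} the form $\Tr S^\chi+\Tr T^\chi$ is negative definite, and by \eqref{plucker} the form $S^\chi$ satisfies \eqref{P}. Theorem \ref{count} and \eqref{pullback} give
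\[
b_1(\Sigma)\leq(9n+27)\Ind_f(\Sigma)=9(m+4)\Ind_f(\Sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{B} and \ref{C}]
For self-shrinkers take $h(t)=t$. For the sphere, project stereographically from a point outside the image of $\Sigma$. The round metric becomes $4(1+|x|^2)^{-2}$ times the Euclidean one, so the spherical volume of a hypersurface is $\int e^{-f}d\mu$ with $h(t)=m\log(t+\frac12)$. Therefore $\Sigma$ becomes a compact $f$-minimal hypersurface with $\Ind_f(\Sigma)=\Ind(\Sigma)$. Since $th'(t)=mt/(t+\frac12)$ is increasing, Theorem \ref{A} applies.
\end{proof}

\section{Proof of Lemma \ref{main}}

\subsection{The basic equations}
Let $e_1,\dots,e_m$ be a local orthonormal frame on $\Sigma$, and abbreviate $D_i=D_{e_i}$ and $\nabla_i=\nabla_{e_i}$. The operators $\Delta_f$ and $L_f$ act on $\Lambda^k$-valued maps componentwise. We shall often use that $\sum_ie_i\wedge Be_i=0$ for every symmetric endomorphism $B$ of $T\Sigma$.

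The $f$-minimal equation and its derivative give
\begin{equation}\label{xH}
\Delta_fx=Df,\qquad\nabla H=A\nabla f-(D^2f(N))^T .
\end{equation}
The Ricci tensor of $\Sigma$ is $HA-A^2$, and the intrinsic Hessian of $f$ is $(D^2f)^T-HA$. So the weighted Weitzenb\"ock formula $\Delta_f^{[1]}=\nabla_f^*\nabla+\mathrm{Ric}+\mathrm{Hess}f$ of \cite[Lemma 2.1]{IRS} reads, for an $f$-harmonic field,
\begin{equation}\label{bochner}
\nabla_f^*\nabla\xi:=\nabla^*\nabla\xi+\nabla_{\nabla f}\xi=A^2\xi-(D^2f(\xi))^T .
\end{equation}
We also introduce the tangential $2$-vector
\[
C_\xi=2\sum_i\nabla_i\xi\wedge Ae_i .
\]
Formula \eqref{LF} below is \cite[Lemma 3.1]{IRS} for a radial weight; we include its short proof.

\begin{lemma}\label{jacobi}
If $f$ is radial, $\Sigma$ is $f$-minimal and $\xi$ is $f$-harmonic, then
\begin{align}
L_fF_\xi&=C_\xi-2h'F_\xi-h''\,x\wedge Y_\xi,\label{LF}\\
L_fG_\xi&=x\wedge(C_\xi-h'F_\xi),\label{LG}\\
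L_fY_\xi&=\iota_xC_\xi+2A\xi-(h'+\kappa)Y_\xi.\label{LY}
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{DF}
D_iF_\xi=\nabla_i\xi\wedge N-\xi\wedge Ae_i .
\end{equation}
Differentiating again, and using the traced Codazzi equation $\sum_i(\nabla_iA)e_i=\nabla H$, we get
\[
\Delta_fF_\xi=(\nabla_f^*\nabla\xi-A^2\xi)\wedge N+\xi\wedge(\nabla H-A\nabla f)+C_\xi+|A|^2F_\xi .
\]
By \eqref{xH} and \eqref{bochner} this means that
\[
L_fF_\xi=C_\xi-D^2f(\xi)\wedge N-\xi\wedge D^2f(N),
\]
which is \eqref{LF} when $D^2f=h'\,\mathrm{Id}+h''x\otimes x$.

Next, $\nabla\xi$ and $A$ are symmetric, $\dv\xi=h'\ip x\xi$ and $H=-h'\ip xN$. Hence \eqref{DF} yields
\[
\sum_ie_i\wedge D_iF_\xi=0,\qquad
\sum_i\iota_{e_i}D_iF_\xi=(\dv\xi)N+H\xi-A\xi=h'Y_\xi-A\xi .
\]
Since $\Delta_fx=h'x$ and $D_ix=e_i$, the product rule gives
\[
L_fG_\xi=h'G_\xi+x\wedge L_fF_\xi,\qquad
L_fY_\xi=h'Y_\xi+\iota_xL_fF_\xi-2(h'Y_\xi-A\xi).
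\]
Now insert \eqref{LF}, and note that $\iota_x(x\wedge Y_\xi)=|x|^2Y_\xi$ because $Y_\xi\perp x$.
\end{proof}

The next identity involves no weight. It is a bilinear version of the exactness found by Chodosh and Gianocca \cite[Section 7]{CG}.

\begin{lemma}\label{exact}
If $\nabla\xi$ and $\nabla\eta$ are symmetric, then for every $p\in C_0^\infty(\Sigma)$
\[
\int_\Sigma p\,C_\xi\wedge\eta\wedge N\,d\mu=-2\int_\Sigma\nabla p\wedge A\xi\wedge\eta\wedge N\,d\mu .
\]
\end{lemma}

\begin{proof}
For constant vectors $a,b$ one has $\dv a^T=H\ip aN$ and $\nabla\ip bN=-Ab^T$. So the field $\ip bNa^T-\ip aNb^T$ is divergence free, and therefore $\int_\Sigma\nabla z\wedge N\,d\mu=0$ for all $z\in C_0^\infty(\Sigma)$. Applying this to the components of $Z=p\,A\xi\wedge\eta$, we find
\[
\int_\Sigma\sum_ie_i\wedge D_iZ\wedge N\,d\mu=0 .
\]
Because of the factor $N$, we may replace $D_i$ by $\nabla_i$. The lemma follows on expanding $\nabla_iZ$, since $\sum_ie_i\wedge\nabla_i\eta=0$ and, by the Codazzi equation,
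\[
\sum_ie_i\wedge\nabla_i(A\xi)=\sum_ie_i\wedge(\nabla_\xi A)e_i+\sum_{i,j}\ip{\nabla_j\xi}{e_i}\,e_i\wedge Ae_j=\tfrac12C_\xi .\qedhere
\]
\end{proof}

\subsection{End of proof of Lemma \ref{main}}
For smooth functions $u,v$, integration by parts gives
\begin{equation}\label{cutoff}
Q_f(\chi u,\chi v)=\int_\Sigma\Big(\tfrac12\chi^2(uL_fv+vL_fu)+|\nabla\chi|^2uv\Big)\dmf .
\end{equation}

We first prove \eqref{trace}. For $B,B'\in\Lambda^2$ one has
\[
\ip{x\wedge B}{x\wedge B'}+\ip{\iota_xB}{\iota_xB'}=|x|^2\ip B{B'} .
\]
In particular $|G_\xi|^2+|Y_\xi|^2=|x|^2|\xi|^2$. Moreover $\ip{F_\xi}{C_\xi}=0$, as $C_\xi$ is tangential. Thus \eqref{LG} and \eqref{LY} give
\[
\ip{G_\xi}{L_fG_\xi}+\ip{Y_\xi}{L_fY_\xi}=-h'|x|^2|\xi|^2-\kappa|Y_\xi|^2-2\ip xN\ip{A\xi}\xi .
\]
On the other hand, $\dv_f\xi=0$ and $\dv_fx^T=m-h'|x|^2$, while
\[
\xi\ip x\xi=|\xi|^2+\ip{x^T}{\nabla_\xi\xi}+\ip xN\ip{A\xi}\xi,\qquad
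x^T(|\xi|^2)=2\ip{x^T}{\nabla_\xi\xi},
\]
the last equality by the symmetry of $\nabla\xi$. It follows that
\[
\dv_fX_\xi=(2-m+h'|x|^2)|\xi|^2+2\ip xN\ip{A\xi}\xi ,
\]
and so
\[
\ip{G_\xi}{L_fG_\xi}+\ip{Y_\xi}{L_fY_\xi}=-(m-2)|\xi|^2-\kappa|Y_\xi|^2-\dv_fX_\xi .
\]
Summing \eqref{cutoff} over the components of $G_\xi$ and $Y_\xi$, and integrating the divergence by parts, we obtain \eqref{trace}.

We turn to \eqref{plucker}. By \eqref{cutoff},
\[
S^\chi_{\xi\eta}=\int_\Sigma\Big(\tfrac12\chi^2(L_fG_\xi\otimes G_\eta+G_\xi\otimes L_fG_\eta)+|\nabla\chi|^2G_\xi\otimes G_\eta\Big)\dmf .
\]
For $B,B'\in\Lambda^2$ we have $P_c\big((x\wedge B)\otimes(x\wedge B')\big)=x_c\,x\wedge B\wedge B'$. Since $F_\xi\wedge F_\eta=0$, equation \eqref{LG} and Lemma \ref{exact} give
\begin{align*}
P_cS^\chi_{\xi\eta}&=\frac12\int_\Sigma\chi^2x_c\,x\wedge(C_\xi\wedge F_\eta+C_\eta\wedge F_\xi)\dmf\\
&=-\sum_{a=1}^n\int_\Sigma\varepsilon_a\wedge\nabla(\chi^2x_cx_ae^{-f})\wedge\tau_{\xi\eta}\,d\mu .
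\end{align*}
As $\tau_{\xi\eta}$ contains the factor $N$, in the last integral we may replace $\nabla x_c$, $\nabla x_a$ and $\nabla f$ by $\varepsilon_c$, $\varepsilon_a$ and $h'x$. The last two contribute nothing, because $\varepsilon_a\wedge\varepsilon_a=0$ and $x\wedge x=0$. What remains is
\[
-\int_\Sigma x\wedge(\chi^2\varepsilon_c+x_c\nabla\chi^2)\wedge\tau_{\xi\eta}\dmf ,
\]
which is \eqref{plucker}.\qed

\section{Proof of Theorem \ref{count}}

\subsection{Choice of the inner product}
An inner product on $W$ induces one on $W\otimes\Lambda^3$. It then identifies forms with symmetric operators, and gives a decomposition $S=S_+-S_-$ into positive and negative parts, with $S_\pm\geq0$. The following normalization, obtained by minimizing a determinant, is in the spirit of the operator scaling of L.~Gurvits \cite{Gur}.

\begin{lemma}\label{scaling}
If $\Tr S$ is negative definite, then $W$ has an inner product for which
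\[
\Tr S_-=\mathrm{Id},\qquad\Tr S_+\leq\mathrm{Id}.
\]
\end{lemma}

\begin{proof}
We may assume $\ell=\dim W>0$. Let $\mathcal K$ be the closed, non-empty set of symmetric bilinear forms $\rho$ on $W\otimes\Lambda^3$ such that $\rho\geq0$ and $\rho+S\geq0$. Fix a basis of $W$. For $\rho\in\mathcal K$ we have $\Tr\rho\geq-\Tr S>0$, so the eigenvalues of the matrix $\Tr\rho$ are bounded away from zero. An upper bound on $\det\Tr\rho$ therefore bounds $\Tr\rho$, and hence bounds $\rho$, since $\rho\geq0$. So $\det\Tr\rho$ attains its minimum on $\mathcal K$ at some $\rho_0$. A change of basis only multiplies this function by a positive constant.

Take $\Tr\rho_0$ as the inner product on $W$, and use an orthonormal basis. Since $S_-\in\mathcal K$, we have $\det\Tr S_-\geq1$. Let $\Pi$ be the orthogonal projection onto the sum of the negative eigenspaces of $S$. Then
\[
\ell\leq\ell\,(\det\Tr S_-)^{1/\ell}\leq\tr S_-=-\tr(\Pi S)\leq\tr(\Pi\rho_0)\leq\tr\rho_0=\ell .
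\]
The second inequality is the arithmetic--geometric mean inequality for the eigenvalues of $\Tr S_-$. Equality forces $\Tr S_-=\mathrm{Id}$. Finally, $\Tr S_+=\Tr S_-+\Tr S\leq\mathrm{Id}$.
\end{proof}

\subsection{Two lemmas of multilinear algebra}
From now on $W$ is Euclidean, with orthonormal basis $\{w_s\}$. We write elements of $W\otimes\Lambda^p$ as $v=\sum_sw_s\otimes v^s$, and let $\iota_I$ and $\varepsilon_I\wedge$ act on the second factor. For $u,v\in W\otimes\Lambda^p$ and $0\leq k\leq p$ put
\[
\theta_k(v,u)=\sum_{|I|=|J|=k}\ip{\iota_Iv}{\iota_Ju}\ip{\iota_Jv}{\iota_Iu},\qquad
\nu_k(v,u)=\sum_{|I|=|J|=k}\ip{\iota_Iv}{\iota_Ju}^2 .
\]
Then $\theta_0=\nu_0=\ip vu^2$. Moreover
\begin{equation}\label{thetanu}
|\theta_k|\leq\nu_k,\qquad\sum_{c,d=1}^n\nu_k(\iota_cv,\iota_du)=(k+1)^2\nu_{k+1}(v,u)\quad(k<p).
\end{equation}
The first relation is the Cauchy--Schwarz inequality. The second holds because a set of $k+1$ indices can be written in $k+1$ ways as $I\cup\{c\}$ with $|I|=k$.

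\begin{lemma}\label{exchange}
For $u,v\in W\otimes\Lambda^p$ we have
\begin{equation}\label{ex1}
\sum_{s,t}\ip{v^s\wedge v^t}{u^s\wedge u^t}=\sum_{k=0}^p(-1)^k\theta_k(v,u).
\end{equation}
If $p=3$, then also
\begin{equation}\label{ex2}
\sum_{s,t,c}\ip{(\iota_cv^s)\wedge v^t}{(\iota_cu^s)\wedge u^t}=(3\theta_0-2\theta_1+\theta_2)(v,u).
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha,\alpha'\in\Lambda^p$ and $\beta,\beta'\in\Lambda^q$ one has the standard expansion
\begin{equation}\label{wick}
\ip{\alpha\wedge\beta}{\alpha'\wedge\beta'}=\sum_{k}(-1)^k\sum_{|I|=|J|=k}\ip{\iota_I\alpha}{\iota_J\alpha'}\ip{\iota_J\beta}{\iota_I\beta'} .
\end{equation}
To check it, regard the four multivectors as antisymmetric arrays. The left side is
\[
\frac1{(p!\,q!)^2}\sum_{\pi\in\mathfrak S_{p+q}}\mathrm{sgn}(\pi)\sum_{i_1,\dots,i_{p+q}}(\alpha\otimes\beta)_{i_1\dots i_{p+q}}(\alpha'\otimes\beta')_{i_{\pi(1)}\dots i_{\pi(p+q)}} .
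\]
There are $p!\,q!\binom pk\binom qk$ permutations which send exactly $k$ of the first $p$ positions among the last $q$. By antisymmetry, each of them contributes the same amount as $(1,p+1)\cdots(k,p+k)$, namely $(-1)^k(k!)^2(p-k)!\,(q-k)!$ times the inner sum in \eqref{wick}. The factorials cancel, and \eqref{wick} follows.

Summing \eqref{wick} over $s,t$ gives \eqref{ex1}. For \eqref{ex2} use in addition
\[
\sum_c\ip{\iota_I\iota_cv}{\iota_J\iota_cu}=(3-k)\ip{\iota_Iv}{\iota_Ju},\qquad|I|=|J|=k .\qedhere
\]
\end{proof}

The next lemma adapts to exterior powers the bound of a positive operator by its partial trace, familiar in quantum information theory.

\begin{lemma}\label{reduced}
Let $\rho=\sum_j\rho_j\ip{v_j}{\cdot}^2$, with $\rho_j\geq0$, be a form on $W\otimes\Lambda^3$ such that $\Tr\rho\leq\mathrm{Id}$. Then, for every unit vector $u\in W\otimes\Lambda^3$ and $0\leq k\leq3$,
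\[
\sum_j\rho_j\,\nu_k(v_j,u)\leq\binom3k\binom{n-k}{3-k}.
\]
\end{lemma}

\begin{proof}
Write $\rho[z]=\rho(z,z)$. The left side equals $\sum_{|I|=|J|=k}\rho[\varepsilon_I\wedge\iota_Ju]$. Fix $J$ and expand $\iota_Ju=\sum_{|K|=3-k}z_K\otimes\varepsilon_K$ with $z_K\in W$. For each $I$ there are $\binom{n-k}{3-k}$ multi-indices $K$ disjoint from $I$, so the Cauchy--Schwarz inequality for $\rho$ gives
\[
\rho[\varepsilon_I\wedge\iota_Ju]\leq\binom{n-k}{3-k}\sum_{K\cap I=\emptyset}\rho[z_K\otimes(\varepsilon_I\wedge\varepsilon_K)] .
\]
For fixed $K$, the products $\varepsilon_I\wedge\varepsilon_K$ are, up to sign, distinct basis vectors of $\Lambda^3$. Hence the sum over $I$ of $\rho[z_K\otimes(\varepsilon_I\wedge\varepsilon_K)]$ is at most $(\Tr\rho)(z_K,z_K)\leq|z_K|^2$. We conclude by using $\sum_K|z_K|^2=|\iota_Ju|^2$ and $\sum_J|\iota_Ju|^2=\binom3k$.
\end{proof}

\subsection{End of proof of Theorem \ref{count}}
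\mbox{}

\textbf{Step 1.} We first eliminate $T$. For each $c$, the quadratic form $\xi\mapsto T(\xi\otimes\varepsilon_c,\xi\otimes\varepsilon_c)$ has index at most $\ind T$. It is thus non-negative on a subspace of $W$ of codimension at most $\ind T$. The intersection $W'$ of these $n$ subspaces has codimension at most $n\ind T$, and $\Tr S$ is negative definite on $W'$. Restricting $S$ to $W'\otimes\Lambda^3$ preserves \eqref{P} and does not increase the index. So we may assume that $\Tr S$ is negative definite on $W$, and we have to prove that
\begin{equation}\label{goal}
\dim W\leq(8n+27)\ind S .
\end{equation}

Give $W$ the inner product of Lemma \ref{scaling}, and write $S=\sum_j\lambda_j\ip{v_j}{\cdot}^2$ with $\{v_j\}$ orthonormal. Then
\[
\dim W=\tr S_-=\sum_{\lambda_j<0}|\lambda_j| .
\]
Therefore \eqref{goal} will follow once we show that
\begin{equation}\label{lower}
-S(u,u)\leq8n+27\qquad\text{for every unit vector }u\in W\otimes\Lambda^3 .
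\end{equation}
Lemma \ref{reduced}, with $k=0$ and $\rho=S_-$, gives $-S(u,u)\leq\binom n3$. This proves \eqref{lower} for $n\leq9$, so we assume $n\geq10$.

\medskip
\textbf{Step 2.} We turn the weak Pl\"ucker relation into a formula for $S(u,u)$. With $\sigma_{st}=\sigma_{w_sw_t}$, relation \eqref{P} reads
\begin{equation}\label{P1}
\sum_j\lambda_j(\iota_cv_j^s)\wedge v_j^t=\varepsilon_c\wedge\sigma_{st}.
\end{equation}
Apply $\varepsilon_c\wedge$, respectively $\iota_c$, to both sides and sum over $c$. This gives
\begin{equation}\label{P2}
\sum_j\lambda_j\,v_j^s\wedge v_j^t=0,\qquad
\sum_{j,c}\lambda_j(\iota_cv_j^s)\wedge(\iota_cv_j^t)=(n-4)\sigma_{st}.
\end{equation}
Subtract twice \eqref{ex1} from \eqref{ex2}, so that $\theta_1$ cancels. Put $v=v_j$, multiply by $\lambda_j$ and sum over $j$. By \eqref{P1} and the first identity in \eqref{P2},
\begin{align*}
\sum_j\lambda_j(\theta_0-\theta_2+2\theta_3)(v_j,u)
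&=\sum_{s,t,d}\ip{\varepsilon_d\wedge\sigma_{st}}{(\iota_du^s)\wedge u^t}\\
&=\sum_{s,t,d}\ip{\sigma_{st}}{(\iota_du^s)\wedge(\iota_du^t)} .
\end{align*}
Now insert the second identity in \eqref{P2} and use \eqref{ex1} with $p=2$. Since $\sum_j\lambda_j\theta_0(v_j,u)=S(u,u)$, we arrive at
\begin{equation}\label{key}
S(u,u)=\sum_j\lambda_j(\theta_2-2\theta_3)(v_j,u)+\frac1{n-4}\sum_{j,c,d}\lambda_j(\theta_0-\theta_1+\theta_2)(\iota_cv_j,\iota_du).
\end{equation}

\medskip
\textbf{Step 3.} We estimate \eqref{key} using \eqref{thetanu} and $\theta_0\geq0$. With each $\nu_k$ evaluated at $(v_j,u)$,
\[
-S(u,u)\leq\sum_j|\lambda_j|(\nu_2+2\nu_3)+\frac1{n-4}\Big(\sum_{\lambda_j<0}|\lambda_j|\nu_1+\sum_j|\lambda_j|(4\nu_2+9\nu_3)\Big).
\]
Lemma \ref{reduced} applies to both $S_+$ and $S_-$, and gives
\[
\sum_{\lambda_j<0}|\lambda_j|\nu_1\leq\tfrac32(n-1)(n-2),\qquad
\sum_j|\lambda_j|\nu_2\leq6(n-2),\qquad\sum_j|\lambda_j|\nu_3\leq2 .
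\]
Hence
\begin{align*}
-S(u,u)&\leq6(n-2)+4+\frac{\frac32(n-1)(n-2)+24(n-2)+18}{n-4}\\
&=\frac{15n+35}2+\frac{75}{n-4}.
\end{align*}
For $n\geq10$ we have $\frac{75}{n-4}\leq\frac{25}2\leq\frac{n+19}2$. This proves \eqref{lower}, and with it the theorem.\qed

\section{The non-compact case}

Let $\Sigma$ be as in Theorem \ref{D}. We may assume that it is non-compact and that $\Ind_f(\Sigma)$ is finite. Let $B_R$ be the intrinsic ball of radius $R\geq1$ about a fixed point. By completeness there are functions $\chi_R\in C_0^\infty(B_{2R})$ with $0\leq\chi_R\leq1$, $\chi_R=1$ on $B_R$ and $|\nabla\chi_R|\leq C/R$. Here and below $C$ denotes constants independent of $R$. Since $|x|\leq C+2R$ on $B_{2R}$,
\begin{equation}\label{xchi}
|x|\,|\nabla\chi_R|\leq C .
\end{equation}

\subsection{Two consequences of finite index}
To control the error term in \eqref{plucker} we need an integral bound for the function $E_\xi\geq0$ defined by
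\[
E_\xi^2=\sum_i|Ae_i\wedge\xi|^2=|A|^2|\xi|^2-|A\xi|^2 .
\]

\begin{lemma}\label{finite}
There are a compact set $K\subset\Sigma$ and a constant $C$ such that
\begin{equation}\label{below}
Q_f(v,v)\geq-C\int_Kv^2\dmf
\end{equation}
for all compactly supported Lipschitz functions $v$. Moreover, for all $\xi\in\Harm$ and $R\geq1$,
\begin{equation}\label{E}
\int_\Sigma\chi_R^2|x|^2E_\xi^2\dmf\leq C\int_\Sigma|\xi|^2\dmf .
\end{equation}
\end{lemma}

\begin{proof}
Choose a relatively compact open set $\Omega$ which supports a negative definite subspace of dimension $\Ind_f(\Sigma)$. Then $Q_f\geq0$ on $C_0^\infty(\Sigma\setminus\overline\Omega)$. Take smooth functions $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1=1$ near $\overline\Omega$ and $K=\mathrm{supp}\,\zeta_1$ is compact. For $v\in C_0^\infty(\Sigma)$,
\[
Q_f(v,v)=Q_f(\zeta_1v,\zeta_1v)+Q_f(\zeta_2v,\zeta_2v)-\int_\Sigma(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2)v^2\dmf .
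\]
The middle term is non-negative, and the potential of $L_f$ is bounded on $K$. This proves \eqref{below} for smooth $v$. Writing $Q_f$ in its first-order form, we extend it to Lipschitz $v$ by approximation.

For $p\in C_0^\infty(\Sigma)$, Kato's inequality and \eqref{bochner} give
\begin{align*}
\int_\Sigma\big|\nabla|p\xi|\big|^2\dmf&\leq\int_\Sigma|\nabla(p\xi)|^2\dmf\\
&=\int_\Sigma\Big(|\nabla p|^2|\xi|^2+p^2\big(|A\xi|^2-\ip{D^2f(\xi)}\xi\big)\Big)\dmf .
\end{align*}
By $2$-convexity, $\ip{D^2f(\xi)}\xi+\ip{D^2f(N)}N|\xi|^2\geq0$. So \eqref{below}, with $v=|p\xi|$, yields
\[
\int_\Sigma p^2E_\xi^2\dmf\leq\int_\Sigma|\nabla p|^2|\xi|^2\dmf+C\int_Kp^2|\xi|^2\dmf .
\]
Take $p=\chi_Rx_c$ and sum over $c$. As $\sum_c|\nabla(\chi_Rx_c)|^2\leq2|x|^2|\nabla\chi_R|^2+2m$, the bound \eqref{E} follows from \eqref{xchi}.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
Let $W\subset\Harm$ be any finite-dimensional subspace, with the weighted $L^2$ inner product. Write $S^R=S^{\chi_R}$ and $T^R=T^{\chi_R}$. Since $|X_\xi|=|x^T||\xi|^2$, relations \eqref{trace}, \eqref{kappa} and \eqref{xchi} give
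\begin{equation}\label{traceR}
(\Tr S^R+\Tr T^R)(\xi,\xi)\leq-(m-2)\int_{B_R}|\xi|^2\dmf+C\int_{\Sigma\setminus B_R}|\xi|^2\dmf .
\end{equation}
By \eqref{below}, the eigenvalues of $S^R$ and $T^R$ are bounded from below uniformly in $R$. By \eqref{traceR}, their sum is bounded from above. The forms are therefore bounded, and they converge along a sequence $R\to\infty$ to forms $S$ and $T$.

If a limit form is negative definite on a subspace, so are the approximating forms for large $R$. Hence \eqref{pullback} shows that $\ind S$ and $\ind T$ are at most $\Ind_f(\Sigma)$. By \eqref{traceR}, the form $\Tr S+\Tr T$ is negative definite.

It remains to check \eqref{P}. We have $|\tau_{\xi\eta}|\leq|\xi|E_\eta+|\eta|E_\xi$. So, by \eqref{xchi}, the norm of the last integral in \eqref{plucker} is at most
\[
C\int_{\Sigma\setminus B_R}\chi_R|x|\big(|\xi|E_\eta+|\eta|E_\xi\big)\dmf .
\]
This tends to zero by the Cauchy--Schwarz inequality and \eqref{E}, because $\xi$ and $\eta$ are square integrable. Thus the distance of $(P_cS^R_{\xi\eta})_{c=1}^n$ from the linear subspace
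\[
\big\{(\varepsilon_c\wedge\sigma)_{c=1}^n:\sigma\in\Lambda^4\big\}\subset(\Lambda^5)^n
\]
tends to zero, and $S$ satisfies \eqref{P}.

Theorem \ref{count} now gives $\dim W\leq9(m+4)\Ind_f(\Sigma)$. Since $W$ was arbitrary, the proof is complete.\qed

\begin{thebibliography}{McG}

\bibitem[Aie]{Aie} N.~S. Aiex, \emph{Index estimate of self-shrinkers in $\mathbb R^3$ with asymptotically conical ends}, arXiv:1803.09852.

\bibitem[ACS]{ACS} L.~Ambrozio, A.~Carlotto and B.~Sharp, \emph{Comparing the Morse index and the first Betti number of minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018), 379--410.

\bibitem[Bue]{Bue} E.~L. Bueler, \emph{The heat kernel weighted Hodge Laplacian on noncompact manifolds}, Trans. Amer. Math. Soc. \textbf{351} (1999), 683--713.

\bibitem[CG]{CG} O.~Chodosh and M.~Gianocca, \emph{Minimal hypersurfaces of Morse index one}, arXiv:2607.27444.

\bibitem[CM]{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

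\bibitem[Gur]{Gur} L.~Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004), 448--484.

\bibitem[IR]{IR} D.~Impera and M.~Rimoldi, \emph{Index and first Betti number of $f$-minimal hypersurfaces: general ambients}, arXiv:1811.04009.

\bibitem[IRS]{IRS} D.~Impera, M.~Rimoldi and A.~Savo, \emph{Index and first Betti number of $f$-minimal hypersurfaces and self-shrinkers}, Rev. Mat. Iberoam. \textbf{36} (2020), 817--840; arXiv:1803.08268.

\bibitem[LiC]{LiC} C.~Li, \emph{Index and topology of minimal hypersurfaces in $\mathbb R^n$}, arXiv:1605.09693.

\bibitem[LiJ]{LiJ} J.~Li, \emph{Catenoid-sharp index--topology estimates for minimal hypersurfaces}, arXiv:2609.03424.

\bibitem[McG]{McG} M.~McGonagle, \emph{Gaussian harmonic forms and two-dimensional self-shrinkers}, arXiv:1203.6704.

\bibitem[Ros]{Ros} A.~Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. \textbf{74} (2006), 69--92.

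\bibitem[Sav]{Sav} A.~Savo, \emph{Index bounds for minimal hypersurfaces of the sphere}, Indiana Univ. Math. J. \textbf{59} (2010), 823--837.

\end{thebibliography}

\end{document}
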